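\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thrm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{example}[prop]{Example}
\def\cent#1#2{{\bf C}_{{#1}}{{(#2)}}}

\begin{document}

\title[Normal two point stabilizers]{An elementary construction of primitive groups with a two point stabilizer normal in a point stabilizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Cameron and Fomin, Spiga found finite primitive groups $G$ having two distinct points $\alpha,\beta$ with $1\ne G_{\alpha\beta}\unlhd G_\alpha$. We give a short proof of this result, which uses no property of any particular group beyond the simplicity of the alternating groups. We also shorten the proof of Spiga's theorem on the kernel of a point stabilizer on a suborbit in a primitive group of diagonal type.
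\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ and $\beta$ be distinct points of a finite primitive permutation group $G$, and write $G_{\alpha\beta}:=G_\alpha\cap G_\beta$. The \textbf{\em point stabilizer} $G_\alpha$ acts on the \textbf{\em suborbit} $\beta^{G_\alpha}$. As in~\cite{Spiga}, we denote the kernel of this action by $G_\alpha^{+[1]}$, and we call the induced permutation group the \textbf{\em local group}. By the conjecture of Sims, proved by Cameron, Praeger, Saxl and Seitz~\cite{CPSS}, the order of $G_\alpha$ is bounded in terms of the degree of the local group.

The local group is regular exactly when $G_{\alpha\beta}\unlhd G_\alpha$. Cameron~\cite{Cameron} and Fomin~\cite[Question~9.69]{KN} asked whether this forces $G_{\alpha\beta}=1$. The question was studied in a series of papers by Konygin, see for instance~\cite{K1,K2}, and was answered in the negative by Spiga~\cite{Spiga}. We prove Spiga's result in the following form.

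\begin{thrm}\label{main}
For every $n\ge6$, there exist a finite primitive group $G$ of simple diagonal type and two distinct points $\alpha,\beta$ such that
$$G_{\alpha\beta}\unlhd G_\alpha\quad\hbox{ and }\quad G_{\alpha\beta}\cong\Alt(n-1)^n.$$
\end{thrm}

In these groups $|G_{\alpha\beta}:G_\alpha^{+[1]}|=1$ while $|G_{\alpha\beta}|$ is unbounded. So they also show that the refinement of Sims' conjecture in~\cite[Conjecture~1.2]{Spiga} needs its list of exceptions.

The frame of our construction is due to Spiga: the group is a wreath product $T\wr L$ in diagonal action, the top group $L=V\rtimes H$ is a twisted wreath product, and $\beta$ is defined by a homomorphism $w:V\to T$. The difficulty is to prevent any non-identity element of $T\times H$ from fixing $\beta$. In~\cite[Section~5]{Spiga}, $w$ is the projection of $V$ onto two of its simple factors, and so $H$ must act on the factors in such a way that some pair has trivial setwise stabilizer. For this, $H$ is taken to be $\mathrm{PSL}_2(p)$ on the cosets of $\Alt(5)$, with $p\ge 61$ and $p\equiv\pm1\pmod{10}$. The proof then rests on the list of maximal subgroups of $\mathrm{PSL}_2(p)$, on a result about base sizes, on a strengthening of that result for which the reader is referred to its proof, and on a primitivity criterion for twisted wreath products.

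Our point is that the symmetry can be broken in $T$ instead of in $H$, where it costs almost nothing. We embed the whole of $V$ in an alternating group $T$ so that different simple factors fix different numbers of points. No pair with trivial stabilizer is then needed, and $H$ can be $\Alt(n)$ in its natural action. All four inputs above disappear, and a single elementary lemma proves that both $L$ and $G$ are primitive. The smallest case has $G_{\alpha\beta}\cong\Alt(5)^6$, against $\Alt(5)^{1891}$ for $p=61$.

The proof of Theorem~\ref{main} consists of Lemmas~\ref{subdirect}, \ref{top}, \ref{diagonal}, \ref{stab} and~\ref{rigid}, and quotes no result from the literature. Independently of it, we give in Theorem~\ref{SD} a short proof of~\cite[Theorem~4.1]{Spiga}. We close by showing that, in diagonal type, the twisted wreath product cannot be avoided and $\Alt(5)^6$ is as small as possible.

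\section{Basic results}

All groups are finite and act on the right. The two lemmas of this section are known, and we include their proofs to keep the argument self-contained.

\subsection{Invariant subdirect products}
The first is a special case of Scott's lemma~\cite{Scott}.

\begin{lemma}\label{subdirect}
Let $S=S_1\times\cdots\times S_n$ be a product of $n\ge2$ non-abelian simple groups, and let $P$ be a group of automorphisms of $S$ permuting the factors primitively. Let $U\le S$ be $P$-invariant, with every projection $\pi_i:U\to S_i$ surjective. Then either $U=S$ or every $\pi_i$ is an isomorphism.
\end{lemma}
\begin{proof}
The group $P$ permutes the kernels $K_i:=\ker\pi_i$ as it permutes the factors. By primitivity, the $K_i$ are all equal or pairwise distinct. If they are equal, they are trivial, since their intersection is.

Otherwise they are distinct maximal normal subgroups of $U$, so $\pi_i(K_j)=S_i$ whenever $j\ne i$. If two normal subgroups of $U$ project onto the perfect group $S_i$, then so does their commutator, and hence their intersection. Therefore $U\cap S_i=\bigcap_{j\ne i}K_j$ projects onto $S_i$. Thus $S_i\le U$ for every $i$.
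\end{proof}

\subsection{The top group}\label{sub:top}
Let $n\ge6$, let $H:=\Alt(n)$, and let $H_i\cong\Alt(n-1)$ be the stabilizer of $i\in\{1,\ldots,n\}$. Form the external direct product
$$V:=H_1\times\cdots\times H_n,$$
and call its $i$th factor $V_i$. We let $h\in H$ act on $v=(v_1,\ldots,v_n)\in V$ by
$$(v^h)_{i^h}:=h^{-1}v_ih.$$
This is an action by automorphisms, and it is faithful because $V_i^h=V_{i^h}$. Let $L$ be the group of the permutations
\begin{equation}\label{eq:L}
\sigma_{v,h}:x\mapsto vx^h\qquad(v\in V,\ h\in H)
\end{equation}
of the set $V$. The left translations $\sigma_{v,1}$ form a regular normal subgroup $\hat V\cong V$ of $L$. This is the standard example of a twisted wreath product, see~\cite[Section~4.7]{DM}.

\begin{lemma}\label{top}
The group $L$ is primitive on $V$.
\end{lemma}
\begin{proof}
Let $U\ne\{1\}$ be a block containing $1$. It is invariant under $H$ and under left translation by its own elements, so it is an $H$-invariant subgroup of $V$. As $H$ is transitive on the factors, each projection $\pi_i:U\to H_i$ is non-trivial. Moreover,
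\begin{equation}\label{eq:conj}
\pi_i(u^h)=h^{-1}\pi_i(u)h\qquad(u\in U,\ h\in H_i).
\end{equation}
Hence $\pi_i(U)$ is normal in the simple group $H_i$, and $\pi_i$ is surjective.

If $U\ne V$, then every $\pi_i$ is an isomorphism by Lemma~\ref{subdirect}, and~\eqref{eq:conj} shows that every $H_i$ induces on $U$ exactly the group $\Inn(U)$. Since the $H_i$ generate $H$, the simple group $\Alt(n)$ maps onto $\Inn(U)\cong\Alt(n-1)$, which is absurd.
\end{proof}

\section{Primitive groups of SD type}\label{sec:SD}

Let $T$ be a non-abelian simple group and let $\Delta$ be a finite set with $|\Delta|\ge2$. Let $N:=T^\Delta$ be the group of functions $\Delta\to T$, and let $D$ be the subgroup of constant functions, which we identify with $T$. Put
$$\Omega:=\{Df\mid f\in N\}\quad\hbox{ and }\quad\alpha:=D.$$
The group $N$ acts on $\Omega$ by right multiplication. The groups $\Aut(T)$ and $\Sym(\Delta)$ act on $N$, and then on $\Omega$, by
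$$f^\varphi(x):=f(x)^\varphi,\qquad f^\sigma(x^\sigma):=f(x).$$
These three actions generate a group $W\le\Sym(\Omega)$ with $W_\alpha=\Aut(T)\times\Sym(\Delta)$, in which $D$ acts as $\Inn(T)$. A group $G$ with $N\le G\le W$ is of \textbf{\em SD type} (simple diagonal type) if its \textbf{\em top group}, the projection of $G_\alpha$ to $\Sym(\Delta)$, is primitive. We need the following well-known fact, see~\cite[Theorem~4.5A]{DM}.

\begin{lemma}\label{diagonal}
If $L\le\Sym(\Delta)$ is primitive, then $G:=N\rtimes L$ is faithful and primitive on $\Omega$, with $G_\alpha=D\times L$.
\end{lemma}
\begin{proof}
The stabilizer of $\alpha$ is clearly $D\times L$. A subgroup containing it has the form $UL$, where $D\le U\le N$ and $U$ is $L$-invariant. By Lemma~\ref{subdirect}, $U=N$ or $|U|=|T|$, so $G_\alpha$ is maximal. The kernel of the action meets $N$ trivially, because $D$ is simple and not normal in $N$. It therefore lies in $\cent GN=1$.
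\end{proof}

We now reprove Spiga's description of $G_\alpha^{+[1]}$. Fix $0\in\Delta$. Every point $\beta\ne\alpha$ can be written uniquely as $Db$ with $b(0)=1$, and then $b$ is not constant.

\begin{thrm}[{\cite[Theorem~4.1]{Spiga}}]\label{SD}
Let $G$ be of SD type, let $\beta=Db\ne\alpha$ with $b(0)=1$, and let $K:=G_\alpha^{+[1]}$. Then either $K=1$, or $K$ is a regular subgroup of $\Sym(\Delta)$ and $w:\sigma\mapsto b(0^{\sigma^{-1}})$ is a homomorphism from $K$ to $T$.
\end{thrm}
\begin{proof}
An element $t\in D$ sends $\beta$ to $Dt^{-1}bt$, so it fixes $\beta$ only when it centralizes all the values of $b$. Hence $D\not\le K$. As $D$ is a simple normal subgroup of $G_\alpha$, we get $[K,D]\le K\cap D=1$, and so $K\le\cent{W_\alpha}D=\Sym(\Delta)$. Thus $K$ is a normal subgroup of the top group $L$.

Each $\sigma\in K$ fixes $Db$, so $b^\sigma$ is a constant times $b$. Evaluating at $0$ identifies the constant:
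\begin{equation}\label{eq:w}
b^\sigma=w(\sigma)b.
\end{equation}
For $\sigma,\tau\in K$ this gives $b^{\sigma\tau}=w(\sigma)b^\tau=w(\sigma)w(\tau)b$, so $w$ is a homomorphism.

If $\sigma\in K$ fixes a point of $\Delta$, then evaluating~\eqref{eq:w} at that point gives $w(\sigma)=1$, that is, $b^\sigma=b$. Such elements generate a normal subgroup of $L$, which is intransitive because $b$ is not constant. As $L$ is primitive, this subgroup is trivial. So $K$ is semiregular, and it is transitive unless $K=1$.
\end{proof}

\section{The groups answering the question of Cameron and Fomin}\label{sec:example}

Let $n$, $H$, $V$ and $L$ be as in Section~\ref{sub:top}. Given a non-abelian simple group $T$ and a non-trivial homomorphism $w:V\to T$, we use the notation of Section~\ref{sec:SD} with $\Delta:=V$, and we set
$$G:=T^V\rtimes L,\qquad\alpha:=D,\qquad\beta:=Dw.$$
By Lemmas~\ref{top} and~\ref{diagonal}, $G$ is primitive and $G_\alpha=T\times L$. Also $\beta\ne\alpha$, since $w$ is not constant. The next lemma condenses the calculation in~\cite[Section~5]{Spiga}.

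\begin{lemma}\label{stab}
The element $t\sigma_{v,h}$ of $G_\alpha$ fixes $\beta$ if and only if $w(x)^t=w(x^h)$ for every $x\in V$.
\end{lemma}
\begin{proof}
Write $\sigma:=\sigma_{v,h}$. The element $t\sigma$ fixes $Dw$ if and only if $w^\sigma t=sw$ for some $s\in T$. Evaluated at $x^\sigma=vx^h$, this equation reads
$$w(x)\,t=s\,w(v)\,w(x^h)\qquad(x\in V).$$
The case $x=1$ says that $s=tw(v)^{-1}$, and with this value of $s$ the equation is the one in the statement.
\end{proof}

It remains to choose $T$ and $w$. We take the following:
\begin{itemize}
\item $X$ is the set of all sequences $(a_1,\ldots,a_k)$ with $1\le k\le n$ and $a_i\in\{1,\ldots,n\}\setminus\{i\}$ for each $i$;
\item $V$ acts on $X$ by $(a_1,\ldots,a_k)^v:=(a_1^{v_1},\ldots,a_k^{v_k})$;
\item $T:=\Alt(X)$.
\end{itemize}
The group $V$ is perfect and acts faithfully on $X$. So we may regard it as a subgroup of $T$, and we let $w$ be the inclusion.

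\begin{lemma}\label{rigid}
If $t\in T$ and $h\in H$ satisfy $x^t=x^h$ for every $x\in V$, then $t=1$ and $h=1$.
\end{lemma}
\begin{proof}
The points of $X$ fixed by $V_i$ are the sequences of length less than $i$. Thus different factors have different numbers of fixed points, and are not conjugate in $T$. As $V_i^t=V_i^h=V_{i^h}$ for every $i$, we get $h=1$.

Now $t$ centralizes $V$, so $a$ and $a^t$ have the same stabilizer in $V$, for every $a\in X$. But this stabilizer determines $a$, because the sequences that it fixes are exactly the initial segments of $a$. Hence $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
By Lemmas~\ref{stab} and~\ref{rigid}, $G_{\alpha\beta}=\{\sigma_{v,1}\mid v\in V\}=\hat V$. This group is isomorphic to $\Alt(n-1)^n$ and is normal in $T\times L=G_\alpha$.
\end{proof}

The proof is now complete. We add two comments on the size of the examples.

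\begin{example}{\rm
For $n=6$ one can take $T=\Alt(32)$. Recall that $\Alt(5)$ has primitive actions of degrees $5$, $6$ and $10$. Define $w$ by letting $V_1,V_2,V_3,V_4$ act on disjoint sets with orbit lengths $5$, $6$, $10$ and $5+6$, respectively, and letting $V_5,V_6$ act trivially. Suppose that $w(x)^t=w(x^h)$ for every $x\in V$. Comparing the sizes of the supports of the groups $w(V_i)$, we see that $h$ fixes $1,2,3,4$, and so $h=1$. The five orbits are pairwise non-isomorphic $V$-sets with self-normalizing point stabilizers, so $t=1$. Again $G_{\alpha\beta}=\hat V\cong\Alt(5)^6$, by Lemma~\ref{stab}.}
\end{example}

Only the next proposition depends on quoted results. These are the solvability of $\Out(T)$, which follows from the classification of finite simple groups, and two facts about a primitive group~\cite[Theorems~4.3B and~4.7B]{DM}: two distinct minimal normal subgroups are isomorphic and centralize each other, and a non-abelian regular socle has at least six simple factors.

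\begin{prop}
Let $G$ be of SD type, and suppose that $1\ne G_{\alpha\beta}\unlhd G_\alpha$ with $\beta\ne\alpha$. Then $G_{\alpha\beta}$ is the socle of the top group, and it is non-abelian and regular on $\Delta$. In other words, the top group is of twisted wreath type. In particular, $|G_{\alpha\beta}|\ge60^6$.
\end{prop}
\begin{proof}
We use the notation of Theorem~\ref{SD} and its proof. Here $K=G_{\alpha\beta}$ is a regular, and hence minimal, normal subgroup of the top group $L$. The set of values of $b$ is $w(K)\ne1$. The elements of $\cent T{w(K)}$ fix $\beta$, so they lie in $K\cap D=1$. Therefore $K$ is non-abelian.

Suppose that $L$ has another minimal normal subgroup $M$. Then $M\cong K$ is perfect. Since $\Out(T)$ is solvable, the last term of the derived series of the preimage of $M$ in $G_\alpha$ lies in $D\times M$ and projects onto $M$. As $D\le G_\alpha$, we get $M\le G_\alpha$. Let $1\ne\tau\in M$. Since $\tau$ centralizes $K$, equation~\eqref{eq:w} shows that $b^{-1}b^\tau$ is $K$-invariant, and so it is a constant $t$. Then $\tau t^{-1}$ fixes $\beta$ but does not lie in $K$, a contradiction.
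\end{proof}

\end{document}
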